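\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\kB{k_\mathrm{B}}
\def\up{\uparrow}
\def\dn{\downarrow}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Lifetime of prethermal ripplons in binary Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prethermal state lives only as long as its fastest relaxation channel allows.
Ripplons on the interface between immiscible 2D Bose-Einstein condensates were recently found to stay hot for seconds, and this was ascribed to a lack of resonant channels.
We show that a resonant channel is open at every wavenumber $k$ at nonzero temperature: thermal minority atoms absorb ripplons as they cross the interface and reverse their spin.
For weakly immiscible condensates we derive the long-wavelength golden-rule rate and prove that the interface is nearly transparent to these atoms.
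At temperatures $T$ well above the minority-atom gap, transmitted atoms relax a ripplon at a rate close to $\kB T(k^2+\xi^{-2})/(4\pi\hbar n)$, where $n$ is the density and $\xi$ the capillary length.
With no fitted parameter, the theory gives low-$k$ lifetimes of $2$--$4\ {\rm s}$, against a measured $5(1)\ {\rm s}$.
\end{abstract}

\maketitle

Prethermalization requires a separation of timescales~\cite{Mori}, and explaining a prethermal state means calculating the slow one.
Geng, Eckel, Campbell, and Spielman~\cite{Geng} observed such a state on the 1D interface of a quenched binary Bose-Einstein condensate (BEC).
Its long capillary waves, or ripplons, cooled toward the bulk temperature in $5(1)\ {\rm s}$.
They found that these ripplons cannot decay into phonons while conserving energy and momentum, and proposed this kinematic isolation as the cause.
They gave no rate and left open which process controls the relaxation.
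Here we identify a resonant process outside their analysis and calculate its rate.

Our approach has several precedents.
Absorption by thermal quasiparticles, or Landau damping, is standard for the bulk modes of a BEC~\cite{PS}.
Quasiparticles that \emph{reflect} from an interface damp ripplons on helium~\cite{Roche,Manninen} and crystallization waves~\cite{AP}.
In solid ferromagnets, magnons reverse their spin on crossing a domain wall~\cite{Yan}, thermal magnons damp the wall's motion~\cite{AI,Kim}, and magnetic damping can be expressed through a scattering matrix~\cite{BTB}.
The closest work is that of Kim \emph{et al.}~\cite{Kim}, who found no Ohmic friction for the translation of a reflectionless wall in 1D, and of Watabe \emph{et al.}~\cite{Watabe}, who computed scattering from a static BEC wall at normal incidence.
A ripplon differs because of its superflow.
The flow modulates the relative phase of the condensates, so that even a transparent interface dissipates.
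Superflow also spoils exact transparency at oblique incidence.

We find that transmitted atoms relax the ripplon energy at the rate
\begin{align}
\Gamma_k&\simeq DK^2,\qquad K^2\equiv k^2+\xi^{-2},\label{eq:main}\\
D&=D_0\sqrt{\frac{\Delta}{\pi\kB T}}\,g_{1/2}\big(e^{-\Delta/\kB T}\big),\quad D_0=\frac{\kB T}{4\pi\hbar n}.\label{eq:D}
\end{align}
Here $\Delta$ is the energy cost of a minority atom and $g_{1/2}(z)=\sum_{j\ge1}z^j/\sqrt j$.
For $\kB T\gg\Delta$, $D$ tends to $D_0$, which contains neither a scattering length nor the atomic mass.
Equation~\eqref{eq:full} below gives the full long-wavelength rate, and Eq.~\eqref{eq:bracket} bounds the correction to Eq.~\eqref{eq:main} from reflection.

\vspace{3pt}\noindent
\textit{Model}---We consider 2D condensates of spin-$\up$ and spin-$\dn$ atoms of mass $m$, in the limit of nearly equal interaction strengths at fixed $\Delta=(g_{\up\dn}-\sqrt{g_{\up\up}g_{\dn\dn}})\,n$.
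The total density $n$ is then incompressible~\cite{Lamacraft}.
We measure energy in $\Delta$ and length in the interface width $\ell=\hbar/\sqrt{2m\Delta}$, and set $\hbar=\kB=1$ except in final results.
The Lagrangian density is
\begin{align}
\frac{\mathcal L}{n}={}&\sum_{j=\up,\dn}\big(i\psi_j^*\dot\psi_j-|\nabla\psi_j|^2\big)-|\psi_\up\psi_\dn|^2\nonumber\\
&-\frac{Fy}{2}\big(|\psi_\up|^2-|\psi_\dn|^2\big)-U\Big(\sum_j|\psi_j|^2-1\Big),\label{eq:L}
\end{align}
where $F$ is the differential force and the multiplier $U$ is the pressure per atom.
The $\up$ condensate fills $y<0$.

The interface has tension $\sigma=n\Delta\ell$~\cite{Barankov}, and $\xi^{-2}=F$.
A ripplon of height $h\propto e^{i(kx-\omega t)}$, with $k>0$, obeys $\omega^2=kK^2$~\cite{Takeuchi,RT}.
We denote its reduced phase velocity by $u=\omega/k$, so that $u^2=\ell K^2/k$ in physical units.

The bulk excitations are minority atoms, with energy
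\begin{equation}
E=1+p^2+q^2,
\end{equation}
where $p$ and $q$ are the momenta along and across the interface, evaluated next to it.
They move in the potential $F|y|$ on orbits $|y(t)|=2qt-Ft^2$ and return after a time $t_r=2q/F$.
We take their occupation to be $n_B(E)=1/(e^{E/T}-1)$, as in the thermometry of Ref.~\cite{Geng}.
We work to first order in $1/n$, with $k\ell\ll1$ and $\ell\ll\xi$.

\vspace{3pt}\noindent
\textit{Mechanism}---The interface does not conserve $q$.
An atom can therefore absorb a ripplon and go from $p-k/2$ to $p+k/2$, provided that $q^2$ changes by
\begin{equation}
\Omega=\omega-2kp.
\end{equation}
This condition has thermally occupied solutions for every $k$.
All other three-field processes in Eq.~\eqref{eq:L} are forbidden or exponentially rare at long wavelength [see Supplemental Material (SM)].

A simple argument anticipates the rate.
A displaced interface supports a pressure jump $\sigma K^2h$, and hence a chemical-potential difference $\delta\mu=\sigma K^2h/n$.
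A minority atom that enters as $\dn$ leaves as $\up$, so each crossing moves one atom between the condensates.
A transparent interface conducts this current with the Landauer conductance $G=N_c/(2\pi\hbar)$ per unit length, where
\begin{equation}
N_c=\int\frac{dp}{2\pi}\,n_B(1+p^2)=\frac{g_{1/2}(e^{-\Delta/\kB T})}{\lambda_T}
\end{equation}
and $\lambda_T$ is the thermal de Broglie wavelength.
A wave of amplitude $h_0$ stores energy $\sigma K^2h_0^2/2$ per unit length and dissipates power $G(\sigma K^2h_0/n)^2/2$.
The ratio is Eq.~\eqref{eq:main} with $D=\sigma G/n^2$.
At high temperature $N_c\to\kB T/(2\Delta\ell)$, and the interactions cancel against those in $\sigma$.

\vspace{3pt}\noindent
\textit{Relaxation rate}---This argument omits reflection, the ripplon's pressure field in the bulk, and the return of atoms to the interface.
The derivation in the SM includes all three.
Translation and phase symmetry fix the matrix element in terms of one property of the flat interface, the difference $\alpha(p,q)$ between its even and odd phase shifts.
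The reflection probability is $R=\cos^2\alpha$.
For any $u$ we obtain
\begin{align}
\Gamma_k={}&\frac{Dk}{2}\sum_\pm\big\langle X_\pm^2\,C(\Omega t_r\mp2\alpha)\big\rangle,\label{eq:full}\\
X_\pm={}&2q\cos\alpha\mp u\sin\alpha\nonumber\\
&-u\omega\int_0^{t_r/2}\!dt\,e^{-k|y(t)|}\cos(\Omega t\mp\alpha).\label{eq:X}
\end{align}
The comb $C(\phi)=2\pi\sum_j\delta(\phi-2\pi j)$ selects resonant orbits, and $\langle\cdot\rangle$ is the normalized average with weight $-n_B'(E)\,dE\,dp$.
The three terms in $X_\pm$ describe recoil, spin reversal, and bulk pressure.

For $u\ll1$ the ripplon is slower than typical atoms, and Eq.~\eqref{eq:full} becomes
\begin{align}
\Gamma_k&=D\big[\mathcal AK^2+\mathcal Bk/\ell+O(uK^2)\big],\label{eq:two}\\
\mathcal A&=1-\Big\langle R+\frac{2q^2R}{p^2+q^2}\Big\rangle,\qquad\mathcal B=\langle4q^2R\rangle.\nonumber
\end{align}
The $\mathcal B$ term is the friction familiar from helium.
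Its size depends on a nonlocal scattering problem for which we have no closed solution.
In the SM we place that problem between two solvable ones and prove that, for all $p$ and all $q>0$,
\begin{equation}
R\le\frac{b^2}{q^2+b^2},\qquad b=\tfrac34(3-\sqrt7)\approx0.266.\label{eq:R}
\end{equation}
It follows that, to the accuracy of Eq.~\eqref{eq:two},
\begin{equation}
(D-0.082D_0)K^2\le\Gamma_k\le D\Big(K^2+0.29\,\frac k\ell\Big).\label{eq:bracket}
\end{equation}
The lower bound rules out kinematic isolation for $\kB T\gtrsim\Delta$.
The upper bound is conservative: at high temperature the Born approximation gives $\mathcal B\lesssim0.02$, in which case friction competes with Eq.~\eqref{eq:main} only for $u^2\lesssim0.02$.

Ripplons are nevertheless long lived.
For $\kB T\gg\Delta$, Eq.~\eqref{eq:main} gives the quality factor
\begin{equation}
\omega/\Gamma_k\simeq n\lambda_T^2/u.
\end{equation}
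The separation of timescales is thus set by the phase-space density, which is nominally about $300$ in Ref.~\cite{Geng}.

\vspace{3pt}\noindent
\textit{Mode temperatures}---Absorption and emission obey detailed balance, so each mode follows the master equation of a linearly damped oscillator.
That equation maps thermal states to thermal states.
A mode with a Gaussian height distribution therefore keeps one, and for $\hbar\omega\ll\kB T$ its temperature is
\begin{equation}
T_k(t)=T+[T_k(0)-T]\,e^{-\Gamma_kt}.
\end{equation}
Equation~\eqref{eq:main} depends only weakly on $k$ for $k\xi\lesssim1$, so the low-$k$ excess approximately keeps its shape as it decays.
Modes with $k\xi\gg1$ equilibrate sooner, at a rate growing as $k^2$.
Both features agree qualitatively with Ref.~\cite{Geng}.

\vspace{3pt}\noindent
\textit{Comparison with experiment}---The relaxation data of Ref.~\cite{Geng} have $T=56\ {\rm nK}$ and $\xi^{-1}=2\pi\times0.038\ \mu{\rm m}^{-1}$, in a square box of side $114\ \mu{\rm m}$.
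The gradient calibration of Ref.~\cite{RT} gives $F/2\pi\hbar=6.6\ {\rm Hz}/\mu{\rm m}$.
The relations $\Delta\ell=F\xi^2$ and $\Delta\ell^2=\hbar^2/2m$ then yield $\ell=1.9\ \mu{\rm m}$, $\Delta/2\pi\hbar=61\ {\rm Hz}$, and $D=0.81D_0$.
The box holds about $600$ minority-atom states with $p,q<2$.
Their nearest transitions lie within a few tens of hertz of resonance, which supports treating $p$ as continuous.

The atom number during the hold is not quoted.
Table~\ref{tab} therefore uses both the initial value and the smaller value reported for the same apparatus in Ref.~\cite{RT}.
For these modes $u\approx1.0$--$1.2$, and the two sides of Eq.~\eqref{eq:bracket} lie $10\%$ below and at most $30\%$ above Eq.~\eqref{eq:main}.

\begin{table}[b]
\caption{Lifetimes $1/\Gamma_k$ from Eq.~\eqref{eq:main}. The measured low-$k$ lifetime is $5(1)\ {\rm s}$. The last column has $k\ell\approx0.9$ and is an extrapolation.}
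\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & & \multicolumn{3}{c}{$k/2\pi$ ($\mu{\rm m}^{-1}$)}\\
Atoms & $D$ ($\mu{\rm m}^2/{\rm s}$) & 0.013 & 0.026 & 0.073\\
\hline
$1.6\times10^6$ & 3.9 & 4.1 s & 3.1 s & 1.0 s\\
$1.0\times10^6$ & 6.2 & 2.5 s & 1.9 s & 0.6 s
\end{tabular}
\end{ruledtabular}
\end{table}

This comparison tests the scale of the rate, not its precise value.
The experiment has $u\approx1$, $\ell/\xi\approx0.45$, and interaction strengths that differ by up to $18\%$.
Phonons, excited transverse states, and four-field processes also add channels that we omit.
With these qualifications, absorption by minority atoms is fast enough to account for the observed relaxation by itself.

\vspace{3pt}\noindent
\textit{Outlook}---We have shown that long ripplons couple resonantly to the thermal minority gas, and have derived the resulting lifetime from the microscopic Lagrangian.
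The reflection bound is rigorous within that model.
The rate is a leading-order perturbative result whose errors are fixed by power counting.
We have not explained the initial spectrum $T_k(0)$, including its measured exponent $1.42(5)$, or why the quench produces Gaussian statistics.

Driven ripplons~\cite{RT} offer a direct test.
Their decay rate should be nearly linear in $k^2$, with slope $D$ and intercept $D/\xi^2$.
The intercept should be proportional to the field gradient, and the slope approximately proportional to $T/n$.
Removing minority atoms with spin-selective light should lower $N_c$ and prolong the prethermal state.

\newpage
\onecolumngrid
\section{Supplemental Material}
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

\subsection{Excitations of the flat interface}

\noindent\textit{Linearized equations}---On the scale of the interface we may set $F=0$.
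We solve the constraint in Eq.~\eqref{eq:L} by writing $\psi_\up=\cos(\vartheta/2)e^{i\theta_\up}$ and $\psi_\dn=\sin(\vartheta/2)e^{i\theta_\dn}$.
With $\varphi=\theta_\dn-\theta_\up$ and $\mathbf J=\sum_j|\psi_j|^2\nabla\theta_j$, the energy density divided by $n$ is
\begin{equation*}
\tfrac14\big[(\nabla\vartheta)^2+\sin^2\!\vartheta\,(\nabla\varphi)^2+\sin^2\!\vartheta\big]+\mathbf J^2 .
\end{equation*}
The flat interface has $\vartheta_0'=\sin\vartheta_0=s\equiv\sech y$, and its tension is $\sigma=(n/2)\int s^2dy=n$.

Set $\vartheta=\vartheta_0+2f$ and $\chi=s\varphi/2$, with momentum $p$ along $x$.
Varying the common phase gives $\nabla\cdot\mathbf J=0$, while the definition of $\mathbf J$ gives $\nabla\times\mathbf J=-s\,\partial_x\chi$.
These two equations determine $\mathbf J$.
The quadratic Lagrangian is then $-2f\dot\chi-fLf-\chi(L+W)\chi$, where
\begin{equation}
L=-\partial_y^2+p^2+1-2s^2,\qquad W=s\,\frac{p^2}{p^2-\partial_y^2}\,s,\qquad 0\le W\le s^2 .
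\end{equation}
The operator $W$ is the kinetic energy of the superflow.
After absorbing a factor of $i$ into $\chi$, a mode of energy $E$ obeys
\begin{equation}
Ef=(L+W)\chi,\qquad E\chi=Lf.\label{eq:bdg}
\end{equation}
The operator $L$ has one bound state, $Ls=p^2s$, and the reflectionless continuum $\phi_q=(q+i\tanh y)e^{iqy}/\sqrt{1+q^2}$.

\noindent\textit{Ripplons}---The values of $E^2$ are the min-max values of $\langle\chi|L+W|\chi\rangle/\langle\chi|L^{-1}|\chi\rangle$.
Since $W\ge0$, at most one branch $E_r(p)$ lies below the continuum edge $1+p^2$.
The trial function $\chi=s$, with $\int s^2=2$ and $\int s^4=4/3$, shows that this branch exists, is even, and satisfies
\begin{equation}
E_r^2\le p^2(p^2+2/3),\qquad\text{so}\qquad E_r<p^2+1/3.\label{eq:Er}
\end{equation}
At small $p$, $\langle s|L+W|s\rangle=2|p|+O(|p|^3)$, which reproduces $E_r^2=|p|^3$.
There $f$ and $\chi$ are proportional to $s$, so a long ripplon is locally a translation of the interface together with a rotation of the two phases.

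In the bulk the velocity is $2\nabla\theta$ and the pressure change is $\delta U=-\dot\theta$, where $\theta$ is the majority phase.
Matching the normal velocity to $\dot h$ gives
\begin{equation}
\theta_\up=-\tfrac i2uh\,e^{ky}\ \ (y<0),\qquad
\theta_\dn=\tfrac i2uh\,e^{-ky}\ \ (y>0),\qquad
\delta U=-\tfrac12u\omega h\,\sgn(y)\,e^{-k|y|}.\label{eq:flow}
\end{equation}
Equating the jump in $\delta U$ to $(k^2+F)h$ gives $\omega^2=kK^2$.

\noindent\textit{Other three-field processes}---The ground state is invariant under $y\to-y$ combined with $\up\leftrightarrow\dn$.
This operation sends $f(y)\to-f(-y)$, so every ripplon changes sign and the three-ripplon vertex vanishes.
A decay that produces a minority atom costs at least $1\gg\omega$.
Finally, a long ripplon could convert a thermal ripplon into a minority atom, or the reverse.
By Eq.~\eqref{eq:Er} this requires $2|p|k\gtrsim2/3$, so the rate carries a factor of order $e^{-1/(9k^2T)}$.
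Only absorption and emission by minority atoms remain as $k\to0$.

\subsection{Bound on the reflection probability}

\noindent\textit{Reduction to a Schr\"odinger equation}---Let $A=(\chi+f)/2$, $B=(\chi-f)/2$, and $V=W/2$.
Equation~\eqref{eq:bdg} becomes $(L-E)A=-V\chi$ and $(L+E)B=-V\chi$.
Because $L+E>0$, we can eliminate $B$ to obtain
\begin{equation}
(L+\mathcal V)A=EA,\qquad
\mathcal V=V^{1/2}\big[1+V^{1/2}(L+E)^{-1}V^{1/2}\big]^{-1}V^{1/2}.
\end{equation}
The operator in brackets is at least $1$, so $0\le\mathcal V\le V\le s^2/2$.
At fixed $p$ and $E$, $\mathcal V$ is therefore a real, short-ranged, parity-conserving potential with
\begin{equation}
L\le L+\mathcal V\le L+s^2/2.\label{eq:order}
\end{equation}

Far from the interface $B$ vanishes, and the minority-atom wavefunction is $w\propto\sgn(y)A$.
We define phase shifts by $w\propto\cos(qy+\delta_{e,o})$ at $y\gg1$ for even and odd $w$.
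Then $R=\cos^2\alpha$ with $\alpha=\delta_e-\delta_o$.
Let $\eta_{e,o}$ be the amounts by which $\mathcal V$ lowers the phase shifts of $L$, and let $\bar\eta_{e,o}$ be the corresponding amounts for $s^2/2$.
Since $L$ is reflectionless, $R=\sin^2(\eta_e-\eta_o)$.

Place the three operators in Eq.~\eqref{eq:order} in a large box $|y|<Z$, where the levels satisfy $qZ+\delta\in\pi(\mathbb Z+\frac12)$.
By the min-max principle, each level of $L+\mathcal V$ lies between the corresponding levels of the other two operators in the same parity sector.
Letting $Z\to\infty$ gives, modulo $\pi$,
\begin{equation}
0\le\eta_e\le\bar\eta_e,\qquad0\le\eta_o\le\bar\eta_o.\label{eq:mono}
\end{equation}

\noindent\textit{Comparison problem}---The potential $-\lambda(\lambda+1)s^2$ has transmission and reflection amplitudes $t$ and $r$ with~\cite{LL}
\begin{equation*}
t=\frac{\Gamma(-\lambda-iq)\,\Gamma(1+\lambda-iq)}{\Gamma(-iq)\,\Gamma(1-iq)},\qquad
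\Big|\frac rt\Big|=\frac{|\sin\pi\lambda|}{\sinh\pi q}.
\end{equation*}
The operator $L$ has $\lambda=1$, and $L+s^2/2$ has $\lambda=1-a$ with $a=(3-\sqrt7)/2\approx0.177$.
Up to a constant, $\arg t=\delta_e+\delta_o$.
Writing $P(z)=q/(z^2+q^2)$, the series for the digamma function gives
\begin{equation*}
\partial_\lambda\arg t=P(1-\lambda)+P(\lambda)+\big[P(2-\lambda)-P(1+\lambda)+P(3-\lambda)-P(2+\lambda)+\cdots\big].
\end{equation*}
For $\frac12\le\lambda\le1$ the bracket alternates with nonincreasing terms, so it is at most $P(2-\lambda)$.
Integrating from $1-a$ to $1$ yields
\begin{equation}
\bar\eta_e+\bar\eta_o\le\arctan\frac aq+\arctan\frac{2aq}{q^2+1-a^2}.\label{eq:sum}
\end{equation}
Using $\sin\pi a\le\pi a$, $\sinh\pi q\ge\pi q(1+q^2)$, and $a^2<1/5$, the difference satisfies
\begin{align}
|\bar\eta_e-\bar\eta_o|=\arctan\frac{\sin\pi a}{\sinh\pi q}
&\le\arctan\frac{a}{q(1+q^2)}\le\arctan\frac{2a(1-a^2)}{q(q^2+1+3a^2)}\nonumber\\
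&=\arctan\frac{2a}q-\arctan\frac{2aq}{q^2+1-a^2}.\label{eq:diff}
\end{align}
Adding Eqs.~\eqref{eq:sum} and \eqref{eq:diff} and using the concavity of the arctangent,
\begin{equation*}
\max(\bar\eta_e,\bar\eta_o)\le\tfrac12\Big(\arctan\frac aq+\arctan\frac{2a}q\Big)\le\arctan\frac bq,\qquad b=\frac{3a}2 .
\end{equation*}
By Eq.~\eqref{eq:mono}, $|\eta_e-\eta_o|\le\arctan(b/q)$, which proves Eq.~\eqref{eq:R}.

\noindent\textit{Thermal averages}---Equation~\eqref{eq:R} gives $\mathcal B\le4b^2<0.29$ at any temperature.
To bound $\langle R\rangle$ we use $-n_B'(E)\le T/E^2$, $dE=2q\,dq$, and $\int dp\,dE\,(-n_B')=2\pi N_c=\pi TD/D_0$.
With $c=\sqrt{1-b^2}$,
\begin{equation}
\frac D{D_0}\langle R\rangle\le\int_0^\infty\frac{q\,dq}{(1+q^2)^{3/2}}\,\frac{b^2}{q^2+b^2}
=\frac{b^2}{c^2}\Big(\frac{\operatorname{artanh}c}{c}-1\Big)<0.082.\label{eq:Ravg}
\end{equation}

\noindent\textit{Born estimate}---This estimate is not used in Eq.~\eqref{eq:bracket}.
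The Fourier transform of $s\phi_q$ at wavenumber $\nu$ is $\pi\nu\sech[\pi(q-\nu)/2]/\sqrt{1+q^2}$.
To first order in $W$,
\begin{equation*}
|r|\approx\frac{|\langle\phi_q^*|W|\phi_q\rangle|}{4q}
=\frac{\pi}{4q(1+q^2)}\int\frac{p^2}{p^2+\nu^2}\,\frac{\nu^2\,d\nu}{\cosh\pi q+\cosh\pi\nu}
\le\frac{\pi}{6\sinh\pi q}.
\end{equation*}
Equality holds as $p\to\infty$, where $\mathcal V\to s^2/2$.
In that limit $\pi/6=0.524$ may be compared with the exact coefficient $\sin\pi a=0.528$ in $|r/t|$.
At high temperature the estimate gives $\mathcal B\lesssim\int4q^3|r|^2dq\le\zeta(3)/(6\pi^2)\approx0.02$.

\subsection{Matrix element for ripplon absorption}

For $F\ll1$, the normalized minority-atom states at $y\gg1$ have the semiclassical form
\begin{equation}
w(y)=\frac{\cos\big(\int_0^y\kappa\,dy'+\delta\big)}{\sqrt{t_r\kappa}},\qquad\kappa=\sqrt{q^2-Fy},\label{eq:wkb}
\end{equation}
and are continued evenly or oddly to $y<0$.
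The quantization rule is $2q^3/(3F)+\delta\in\pi(\mathbb Z+\frac14)$, so each parity has level density $t_r/2\pi$.
For an initial state $1$ and a final state $2$, subtracting the two rules shows that $\Omega=q_2^2-q_1^2$ obeys
\begin{equation}
\Omega t_r-2(\delta_1-\delta_2)\in2\pi\mathbb Z.\label{eq:res}
\end{equation}

Collect all fluctuations in $\mathbf w=(\delta\psi_j,\delta\psi_j^*,\delta U)$.
They obey $\mathcal H\mathbf w=E\tau\mathbf w$, where $\tau=\mathrm{diag}(1,-1,0)$ and $\mathcal H$ is the second variation of the energy in Eq.~\eqref{eq:L}, including the constraint.
The background enters $\mathcal H$ only through terms without derivatives.
A ripplon changes these terms by $\delta\mathcal H$, and the three-field matrix element is $M=\int\mathbf w_2^\dagger\,\delta\mathcal H\,\mathbf w_1\,dy$.
We split the integral at $|y|=Y$, with $1\ll Y\ll1/k$.
Beyond this point only the minority component $w$ survives.

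\noindent\textit{Inner region}---For $|y|<Y$ the ripplon acts as a symmetry transformation.
Hence $\delta\mathcal H=[S,\mathcal H]$ with $S=-h\partial_y+i\Theta$, where $\Theta$ multiplies $\delta\psi_j$ by $\theta_j(0)$ and $\delta\psi_j^*$ by $-\theta_j(0)$.
To leading order both states solve the same equation in this region.
Since $[S,\mathcal H]\mathbf w_1=-(\mathcal H-E\tau)S\mathbf w_1$, Green's identity leaves only boundary terms:
\begin{equation*}
M_{\rm in}=\big[w_2(Sw_1)'-w_2'Sw_1\big]_{-Y}^{Y}
=h\big[q^2w_1w_2+w_1'w_2'\big]_{-Y}^{Y}+i\big[\Theta\,(w_2w_1'-w_2'w_1)\big]_{-Y}^{Y}.
\end{equation*}
For states of opposite parity, Eq.~\eqref{eq:wkb} shows that $q^2w_1w_2+w_1'w_2'$ equals $q\cos(\delta_1-\delta_2)/t_r$ at $Y$ and its negative at $-Y$.
The Wronskian equals $-\sin(\delta_1-\delta_2)/t_r$ at both ends.
The minority spin is $\up$ at $Y$ and $\dn$ at $-Y$, and Eq.~\eqref{eq:flow} gives $\theta_\up(0)-\theta_\dn(0)=-iuh$.
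Therefore
\begin{equation}
M_{\rm in}=\frac h{t_r}\big[2q\cos(\delta_1-\delta_2)-u\sin(\delta_1-\delta_2)\big].
\end{equation}

\noindent\textit{Outer region}---For $|y|>Y$ a minority atom feels only $\delta U$.
We use $dy=2\kappa\,dt$ and $\int_0^y(\kappa_2-\kappa_1)\,dy'=\Omega t$, and drop the rapidly oscillating part of $w_1w_2$.
The two sides contribute equally, giving
\begin{equation}
M_{\rm out}=-\frac{u\omega h}{t_r}\int_0^{t_r/2}dt\,e^{-k|y(t)|}\cos(\Omega t-\delta_1+\delta_2).
\end{equation}
For states of equal parity every term cancels between the two sides.
For opposite parity $\delta_1-\delta_2=\pm\alpha$, and $M=hX_\pm/t_r$ with $X_\pm$ as in Eq.~\eqref{eq:X}.

\subsection{Calculating the relaxation rate}

\noindent\textit{Golden rule}---The wave $h_0\cos(kx-\omega t)$ drives each transition at the rate $2\pi(h_0X_\pm/2t_r)^2\,\delta(E_2-E_1-\omega)$.
Each transition transfers energy $\omega$, and the population difference is $-\omega n_B'(E)$.
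The sum over initial states, per unit length, is $\sum_\pm\int(dp/2\pi)(t_r\,dE/2\pi)$.
By Eq.~\eqref{eq:res}, the sum over final states turns the delta function into $t_rC(\Omega t_r\mp2\alpha)/2\pi$.
The absorbed power per unit length is thus
\begin{equation}
\mathcal P=\frac{\omega^2h_0^2}{16\pi^2}\sum_\pm\int dp\,dE\,(-n_B')\,X_\pm^2\,C(\Omega t_r\mp2\alpha).
\end{equation}
Dividing by the wave energy $nK^2h_0^2/2=n\omega^2h_0^2/(2k)$ gives Eq.~\eqref{eq:full} with $D=N_c/(2\pi n)$.
Restoring units gives Eq.~\eqref{eq:D}.

\noindent\textit{Slow ripplons}---Because $u^2=k+F/k$, we have $k\le u^2$, $\omega\le u^3$, and $F\le ku^2$.
The phase $\Omega t_r=(2qk/F)(u-2p)$ then varies rapidly with $p$ for $q\gg u^2$, so $C$ may be replaced by its mean value, $1$.
For $q\gg u$ the orbit is straight over the range $1/k$ of the pressure field.
With $\Lambda=4q^2+(u-2p)^2$, the integral in Eq.~\eqref{eq:X} equals $[2q\cos\alpha\pm(u-2p)\sin\alpha]/(k\Lambda)$.
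The terms odd in $\pm$ cancel from the sum of squares, leaving
\begin{equation}
\frac{\Gamma_k}{Dk}=\Big\langle4q^2R\Big(1-\frac{u^2}\Lambda\Big)^2\Big\rangle
+u^2\Big\langle(1-R)\Big(1+\frac{u(u-2p)}\Lambda\Big)^2\Big\rangle+O(u^3).\label{eq:slow}
\end{equation}
Expanding to order $u^2$ and using $ku^2=K^2$ gives Eq.~\eqref{eq:two}.
To this order the first term of Eq.~\eqref{eq:slow} lies between $0$ and $\mathcal B$, and the second equals $u^2(1-\langle R\rangle)$.
Equation~\eqref{eq:bracket} then follows from Eq.~\eqref{eq:Ravg} and $\mathcal B<0.29$.

\noindent\textit{Neglected terms}---In the inner region we ignored the differences in $p$ and $E$ between the two states, the force $F$, and the phase gradients and pressure of the ripplon.
These change $X_\pm$ by $kX_1+O(\omega,F,k^2)$, which vanishes at long wavelength for any fixed $u$.
For small $u$, the term $kX_1$ could compete with the $u^2$ terms by interfering with $2q\cos\alpha$.
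However, the symmetry $x\to-x$ makes $X_1$ odd in $p$, whereas $\alpha$ and the thermal weight are even.
This interference averages to zero, and the remaining errors in $\langle X_\pm^2\rangle$ are $O(u^3)$.

The expansions are nonuniform for grazing atoms, $q\lesssim u$, and for nearly normal ones, $|p|\lesssim k$.
Each group has thermal weight $O(u^2)$.
Each also has $X_\pm=O(u)$, the first because $q$ is small and the second because $W$, and with it $R$, vanishes at $p=0$.
Their contributions are $O(u^4)$ and lie within the error stated in Eq.~\eqref{eq:slow}.

\end{document}
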